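\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\DD{\mathbb D}
\newcommand\HH{\mathcal H}
\newcommand\pa{\partial}
\newcommand\db{\bar\partial}
\newcommand\ind{\operatorname{ind}}
\newcommand\tr{\operatorname{tr}}
\newcommand\ad{\operatorname{ad}}
\newcommand\Ric{\operatorname{Ric}}
\newcommand\mfk{\mathfrak}
\newcommand\ip[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Index of minimal surfaces with boundary]{Sharp index bounds for free
boundary minimal surfaces and for minimal disks in symmetric spaces}
\author{Claude}
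\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal constants in the estimate of the size of a free
boundary minimal disk by its Morse index, in arbitrary codimension and in every
symmetric space of nonnegative curvature. If the ambient metric is Einstein with
constant $\kappa$ and the supporting hypersurface has mean curvature $H$, the
estimate reads $\kappa|\Sigma|+\int_{\pa\Sigma}H\le 2\pi(\ind\Sigma+1)$. In
Euclidean space we also treat orientable surfaces of any topological type. In
$\RR^3$ we obtain $\int_{\pa\Sigma}H\le2\pi(\ind\Sigma+q)$, where $q$ is the
number of boundary components, with no dependence on the genus. The same method
yields a sharp bound in the opposite direction for the index of a disk with
fixed boundary. The proofs rest on an identity that reduces the second variation
to a first order operator on the boundary. In curved spaces this operator acts
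on a bundle of infinite rank, obtained by Fourier expansion in a spectral
parameter.
\end{abstract}

\maketitle \tableofcontents

\section*{Introduction}

The Morse index is often the only information that a variational construction
gives about the minimal surface it produces. It is therefore a basic problem to
compare the index with geometric quantities such as area, boundary length, and
total curvature, and to find the best constants in such comparisons.

A first approach uses a few well chosen test functions, or symmetrization. It
gives sharp results, but only for very low index. For free boundary surfaces of
index one in three-manifolds, area and length bounds were found in this way by
Chen, Fraser, and Pang \cite{CFP} and by Mendes \cite{Mendes}. For a fixed
boundary, Barbosa and do Carmo proved that a minimal disk in $\RR^3$ with total
curvature less than $2\pi$ is stable, and later considered other space forms
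\cite{BdC1,BdC2}. See also \cite{ALLS}.

A second approach relies on general eigenvalue estimates for Schr\"odinger
operators \cite{GNY}, on harmonic forms \cite{ACS}, or on comparing area with
energy \cite{EM,Lima,Seemungal}. It applies to every value of the index, but
it does not give the optimal relation between index and size. Sharp bounds for
all eigenvalues are known for two flat model problems. For the Steklov problem
there is the inequality of Hersch, Payne, and Schiffer \cite{HPS}, extended to
all topological types by Karpukhin \cite{Karpukhin}. For the Laplacian on simply
connected plane domains, Tang and Wang \cite{TW} have recently proved P\'olya's
conjecture.

In this paper we find the optimal constants for minimal disks, for all values
of the index. We have not seen these inequalities formulated as conjectures. The
difficulty is that the Jacobi operator is a system whose potential varies from
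point to point, and sharp semiclassical bounds are false for general potentials.
One has to use the equations that this particular potential satisfies.

To state the results, let $\Sigma$ be a compact, connected, orientable surface
of genus $g$ with $q\ge1$ boundary components. Let $u:\Sigma\to N$ be a minimal
immersion, smooth up to the boundary, into a Riemannian manifold of dimension
$n\ge3$. We denote by $\nu$ the normal bundle, by $A$ the second fundamental
form, by $K$ the Gauss curvature, and by $k_g$ the geodesic curvature of
$\pa\Sigma$. With $e_1,e_2$ an orthonormal tangent frame, we put
$\rho=\Ric(e_1,e_1)+\Ric(e_2,e_2)$ and
\begin{equation}\label{eq.I}
 I(f)=\int_\Sigma\Bigl(|\nabla^\perp f|^2-\sum_{i,j}\ip{A(e_i,e_j)}{f}^2
 -\sum_i\ip{R(f,e_i)e_i}{f}\Bigr),\qquad f\in\Gamma(\nu).
\end{equation}
The index of $I$ on sections vanishing on $\pa\Sigma$ is the {\em fixed boundary
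index} $\ind_0\Sigma$.

We say that $\Sigma$ has {\em free boundary} if it meets a hypersurface
$S\subset N$ orthogonally along $\pa\Sigma$. Let $h$ be the second fundamental
form of $S$ with respect to the inward conormal of $\Sigma$, and let $H=\tr h$.
Thus $H=n-1$ for surfaces in the unit ball of $\RR^n$. The {\em Morse index}
$\ind\Sigma$ is the index of $I(f)-\int_{\pa\Sigma}h(f,f)$ on all sections of
$\nu$. No convexity of $S$ is assumed.

\begin{theorem}\label{theorem.euclid}
Every free boundary minimal surface $\Sigma$ in $\RR^n$ satisfies
$$
 \frac1{2\pi}\int_{\pa\Sigma}H\;\le\;\ind\Sigma+q+(n-3)(g+q-1).
$$
\end{theorem}

For disks the ambient space may be curved.

\begin{theorem}\label{theorem.main}
Let $N$ be a complete, locally symmetric space of nonnegative sectional
curvature, and let $\Sigma$ be an immersed minimal disk in $N$.
\begin{enumerate}[(i)]
\item If $\Sigma$ has free boundary, then
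$$
 \frac1{4\pi}\int_\Sigma\rho+\frac1{2\pi}\int_{\pa\Sigma}H\;\le\;\ind\Sigma+1.
$$
\item For an arbitrary boundary curve,
$$
 \ind_0\Sigma+1\;\le\;\frac1{4\pi}\int_\Sigma\rho+\frac1{2\pi}\int_{\pa\Sigma}k_g.
$$
\end{enumerate}
\end{theorem}

Equality holds in (i) for equatorial disks in balls and in hemispheres of every
dimension. In $\RR^3$ the bound (i) is optimal for each positive value of the
index. Spherical caps show that (ii) is sharp. Two questions are left open. We
do not know whether the topological terms in Theorem~\ref{theorem.euclid} are
optimal, and our proof of Theorem~\ref{theorem.main} covers neither other
topological types nor non-symmetric ambient spaces.

Several ingredients of the proof come from earlier work. Holomorphic variations
were used to bound the index from below by Micallef and Moore \cite{MM} and, for
free boundary disks, by Fraser \cite{Fraser}. Correcting a normal variation by
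the solution of a Cauchy--Riemann equation is the method of Ejiri and Micallef
\cite{EM}. Our boundary conditions are those of Atiyah, Patodi, and Singer
\cite{APS}; they were used to count negative eigenvalues of magnetic operators
in \cite{FFGKP}. The loop of flat connections attached to a harmonic map and its
Hilbert space description are classical \cite{Pohlmeyer,Uhlenbeck,Segal}. The
observation that truncating such a loop produces curvature of finite rank, whose
integral is the Weyl term, is due in the planar case to Tang and Wang \cite{TW}.
What we add is the identity of Proposition~\ref{prop.identity}, which yields
bounds in both directions, its use through approximations of finite rank, and a
truncation that isolates the normal bundle of a minimal surface.

The paper is organized as follows. Section~\ref{Sec.flags} introduces flags and
proves the boundary identity. In Section~\ref{Sec.finite} we combine it with the
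Riemann--Roch theorem to obtain index estimates for flags of finite rank.
Section~\ref{Sec.infinite} extends these estimates, on the disk, to infinite
rank. In Section~\ref{Sec.parameter} we attach flags to minimal surfaces. The
last section contains the proofs of the two theorems, together with examples and
consequences.

\section{Flags on Riemann surfaces with boundary\label{Sec.flags}}

In the first three sections no immersion appears. Here $\Sigma$ is a compact,
connected Riemann surface of genus $g$ with $q\ge1$ smooth boundary components,
and $\HH$ is a complex Hilbert space. Inner products are linear in the first
variable.

\subsection{Flags and their quadratic forms}
A {\em subbundle} $V$ of $\Sigma\times\HH$ is a family of closed subspaces whose
orthogonal projections $P_V$ are smooth in operator norm. We write $\Gamma(V)$
for its smooth sections and $P_V^\perp=1-P_V$. In a holomorphic coordinate
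$z=x+iy$, let $\pa=\pa/\pa z$ and $\db=\pa/\pa\bar z$. Integrals such as
$\|\pa X\|^2=\int|\pa X|^2\,dx\,dy$ do not depend on the coordinate, and
$\|dX\|^2=2\|\pa X\|^2+2\|\db X\|^2$.

\begin{definition}\label{def.flag}
A {\em flag} is a pair of subbundles $W\subset U$ such that $L:=U\ominus W$ has
finite rank and
$$
 \pa\,\Gamma(W)\subset\Gamma(W),\qquad \pa\,\Gamma(U)\subset\Gamma(U),\qquad
 \db\,\Gamma(W)\subset\Gamma(U).
$$
The {\em rank} of the flag is the rank of $U$.
\end{definition}

For $f\in\Gamma(L)$, set
$$
 \alpha f=P_L^\perp\pa f=(\pa P_L)f,\qquad \beta f=P_L^\perp\db f=(\db P_L)f.
$$
We denote by $\|\alpha\|^2$ and $\|\beta\|^2$ the integrals of the squared
Hilbert--Schmidt norms of these bundle maps. Since $\pa f\in\Gamma(U)$, the map
$\alpha$ takes values in $W$. For $s\in\Gamma(W)$, differentiation of
$\ip fs=0$ gives $\ip{\db f}{s}=-\ip f{\pa s}=0$ and
$\ip{\db s}{f}=-\ip{s}{\alpha f}$. Hence
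\begin{equation}\label{eq.ab}
 \alpha:L\to W,\qquad \beta:L\to U^\perp,\qquad P_L\db s=-\alpha^*s.
\end{equation}

Fix a conformal metric on $\Sigma$. Given a smooth self-adjoint endomorphism
$\sigma$ of $L|_{\pa\Sigma}$, we consider, on $H^1$ sections of $L$, the forms
$$
 Q(f)=\|P_L\,df\|^2-\|P_L^\perp df\|^2,\qquad
 Q_\sigma(f)=Q(f)-\int_{\pa\Sigma}\ip{\sigma f}{f}.
$$
We write $\ind Q_\sigma$ for the index on all $H^1$ sections, and $\ind_0Q$ for
the index on those vanishing on $\pa\Sigma$.

\subsection{The boundary identity}
Near each boundary component, choose a holomorphic coordinate that maps a collar
onto $\{1-\epsilon<|z|\le1\}$, and put $z=e^{i\theta}$ on the boundary. By
Stokes' theorem,
\begin{equation}\label{eq.stokes}
 \|\pa X\|^2-\|\db X\|^2=B(X):=\frac12\int_{\pa\Sigma}\ip{-i\pa_\theta X}{X}\,d\theta
\end{equation}
for smooth $X:\Sigma\to\HH$. The form $B$ is continuous on $H^{1/2}(\pa\Sigma)$,
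so \eqref{eq.stokes} extends to $X\in H^1$.

\begin{proposition}\label{prop.identity}
Let $f$ and $s$ be $H^1$ sections of $L$ and $W$, and let $X=f+s$. Then
\begin{equation}\label{eq.identity}
 Q(f)=4\|P_U\db X\|^2-4\|\alpha f+\pa s\|^2+4B(X)-2B(f).
\end{equation}
\end{proposition}

\begin{proof}
By Definition~\ref{def.flag} and \eqref{eq.ab}, we have the orthogonal
decompositions
$$
 \pa X=P_L\pa f+(\alpha f+\pa s),\qquad \db X=P_U\db X+\beta f.
$$
Put $J=\|P_L\pa f\|^2-\|\beta f\|^2$. Applying \eqref{eq.stokes} to $X$ gives
$$
 J=\|P_U\db X\|^2-\|\alpha f+\pa s\|^2+B(X).
$$
Applying it to $f$ gives $\|P_L\db f\|^2-\|\alpha f\|^2=J-B(f)$. Therefore
$Q(f)=2J+2(J-B(f))$, which is \eqref{eq.identity}.
\end{proof}

A complex vector bundle of finite rank over $\Sigma$ is trivial, because
$\pa\Sigma\ne\emptyset$. If $X_1,\dots,X_r$ is an orthonormal frame of $V$, then
$P_Vd=d+a^V$ in this frame, where $a^V_{jk}=\ip{dX_k}{X_j}$ is a skew-Hermitian
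matrix of one-forms.

\begin{lemma}\label{lemma.flux}
For a flag of finite rank,
$$
 \frac i{2\pi}\int_{\pa\Sigma}\tr a^U=\frac{\|\beta\|^2}{\pi},\qquad
 \frac i{2\pi}\int_{\pa\Sigma}\tr a^W=\frac{\|\alpha\|^2}{\pi}.
$$
\end{lemma}

\begin{proof}
Let $V$ be $U$ or $W$, and sum \eqref{eq.stokes} over the frame. The components
in $V$ cancel, since $a^V(\pa_{\bar z})=-a^V(\pa_z)^*$. Also,
$P_V^\perp\pa X_k=0$. Thus
$$
 \frac1{2i}\int_{\pa\Sigma}\tr a^V=-\sum_k\|P_V^\perp\db X_k\|^2.
$$
By \eqref{eq.ab}, the last sum is $\|\beta\|^2$ for $V=U$ and $\|\alpha\|^2$ for
$V=W$.
\end{proof}

\section{Index estimates in finite rank\label{Sec.finite}}

We shall make one of the two squares in \eqref{eq.identity} vanish, while
imposing a boundary condition that gives the boundary terms a sign.

\subsection{Two lemmas on boundary conditions}
Let $\Pi$ be the projection onto the Fourier modes $e^{im\theta}$, $m\ge1$, on
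each boundary circle. For smooth $Y:\pa\Sigma\to GL_r(\CC)$, let $w(Y)$ be the
sum of the winding numbers of $\det Y$. The first lemma is a form of the
Riemann--Roch theorem.

\begin{lemma}\label{lemma.RR}
Let $a$ be a smooth $r\times r$ matrix of $(0,1)$-forms on $\Sigma$. The operator
$X\mapsto\db X\,d\bar z+aX$, from
$$
 \{X\in H^1(\Sigma;\CC^r):\ \Pi(Y^{-1}X|_{\pa\Sigma})=0\}
$$
to square integrable $(0,1)$-forms, is Fredholm of index $r(1-g)+w(Y)$.
\end{lemma}

\begin{proof}
Suppose first that $a=0$ and $Y=1$. Attach a disk $\{1\le|z|\le\infty\}$ to each
boundary circle to get a closed surface $\hat\Sigma$. The boundary condition says
that $X$ extends holomorphically to these disks. Hence the kernel consists of
the constants. The range consists of the forms whose extension by zero is
$\db$-exact on $\hat\Sigma$, that is, which pair to zero with the holomorphic
one-forms of $\hat\Sigma$. These are $rg$ independent conditions, so the index
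is $r(1-g)$.

In general, consider
$$
 T_{a,Y}X=\bigl(\db X\,d\bar z+aX,\ \Pi(Y^{-1}X|_{\pa\Sigma})\bigr),\qquad
 T_{a,Y}:H^1\to L^2\oplus\Pi H^{1/2}.
$$
Its second component is onto, so $T_{a,Y}$ has the same kernel and cokernel as
the operator in the statement. Multiplication by $a$ is compact from $H^1$ to
$L^2$, and $\Pi Y^{-1}(1-\Pi)$ is smoothing. Thus $T_{a,Y}$ differs from
$(1\oplus\Pi Y^{-1}\Pi)\,T_{0,1}$ by a compact operator. By the Gohberg--Krein
theorem \cite{BS}, the Toeplitz operator $\Pi Y^{-1}\Pi$ is Fredholm of index
$w(Y)$.
\end{proof}

\begin{lemma}\label{lemma.floquet}
Let $b(\theta)$ be a smooth skew-Hermitian $r\times r$ matrix on a circle, and let
$\mathcal J$ be a half-open interval of length one. There are a smooth unitary
matrix $Y(\theta)$ on the circle and numbers $t_1,\dots,t_r\in\mathcal J$ such
that
\begin{gather}
 \int_0^{2\pi}\ip{-i(\pa_\theta+b)Yv}{Yv}\,d\theta
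 =2\pi\sum_{m,j}(m+t_j)|\hat v_j(m)|^2,\label{eq.diag}\\
 w(Y)=\sum_jt_j+\frac i{2\pi}\int_0^{2\pi}\tr b\,d\theta.\label{eq.wind}
\end{gather}
Here $\hat v_j(m)$ are the Fourier coefficients of $v\in H^{1/2}(S^1;\CC^r)$.
\end{lemma}

\begin{proof}
The monodromy of $Z'+bZ=0$ is unitary. Diagonalizing it, we find a unitary
solution with $Z(\theta+2\pi)=Z(\theta)e^{-2\pi iT}$, where
$T=\operatorname{diag}(t_j)$ and $t_j\in\mathcal J$. Then $Y=Ze^{i\theta T}$ is
periodic and $Y'+bY=iYT$. This gives \eqref{eq.diag}. It also gives
$(\log\det Y)'=i\tr T-\tr b$, and hence \eqref{eq.wind}.
\end{proof}

\subsection{The estimates}

\begin{theorem}\label{theorem.lower}
For a flag of finite rank $r$,
$$
 \ind Q_\sigma\ge\frac{\|\beta\|^2}{\pi}+\frac1{2\pi}\int_{\pa\Sigma}\tr\sigma
 -r(g+q-1).
$$
\end{theorem}

\begin{proof}
Choose an orthonormal frame of $U$ adapted to $L\oplus W$. On the boundary write
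$$
 a^U(\pa_\theta)=\begin{pmatrix}a_{11}&a_{12}\\a_{21}&a_{22}\end{pmatrix},\qquad
 b=\begin{pmatrix}a_{11}-i\hat\sigma&\sqrt2\,a_{12}\\
 \sqrt2\,a_{21}&a_{22}\end{pmatrix},
$$
where $\hat\sigma$ is $\sigma$ multiplied by the density of arc length with
respect to $d\theta$. The matrix $b$ is skew-Hermitian. With
$M=\operatorname{diag}(2^{-1/2},1)$ and $X=f+s$, expanding both sides shows that
\begin{equation}\label{eq.bdry}
 4B(X)-2B(f)-\int_{\pa\Sigma}\ip{\sigma f}{f}
 =2\int_{\pa\Sigma}\ip{-i(\pa_\theta+b)MX}{MX}\,d\theta.
\end{equation}

Apply Lemma~\ref{lemma.floquet} on each boundary circle with
$\mathcal J=[-1,0)$. Let $\mathcal K$ be the space of $H^1$ sections of $U$ such
that
$$
 P_U\db X=0,\qquad \Pi(Y^{-1}MX|_{\pa\Sigma})=0.
$$
We have $w(M^{-1}Y)=w(Y)$ and $\tr b=\tr a^U(\pa_\theta)-i\tr\hat\sigma$.
Lemma~\ref{lemma.RR}, Equation~\eqref{eq.wind}, and Lemma~\ref{lemma.flux} then
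give
$$
 \dim\mathcal K\ge r(1-g)+w(Y)\ge r(1-g)-rq+\frac{\|\beta\|^2}{\pi}
 +\frac1{2\pi}\int_{\pa\Sigma}\tr\sigma.
$$

Let $0\ne X=f+s\in\mathcal K$. The trace of $X$ is not zero. Otherwise its
extension by zero across the boundary would solve a Cauchy--Riemann system with
smooth coefficients, and would vanish by unique continuation \cite{Aronszajn}.
Only modes $m\le0$ occur in $Y^{-1}MX$, and $t_j<0$. So \eqref{eq.bdry} is
strictly negative, by \eqref{eq.diag}. Proposition~\ref{prop.identity} now gives
$Q_\sigma(f)<0$. In particular, the map $X\mapsto f$ is injective on
$\mathcal K$, and $Q_\sigma$ is negative definite on its image.
\end{proof}

\begin{theorem}\label{theorem.upper}
For a flag of finite rank on a disk, $\ind_0Q\le\|\alpha\|^2/\pi$.
\end{theorem}

\begin{proof}
Let $r'$ be the rank of $W$. Apply Lemma~\ref{lemma.floquet} to
$b=a^W(\pa_\theta)$ with $\mathcal J=(0,1]$. Let $\mathcal E$ be the space of
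$H^1$ sections $s$ of $W$ for which $Y^{-1}s|_{\pa\Sigma}$ has only modes
$m\ge0$. By \eqref{eq.diag}, $B(s)\ge0$ on $\mathcal E$, with equality only if
$s|_{\pa\Sigma}=0$.

After complex conjugation, $\pa:\mathcal E\to L^2(W)$ becomes an operator as in
Lemma~\ref{lemma.RR}, with $\bar Y$ in place of $Y$. It is therefore Fredholm, of
index
$$
 r'-w(Y)=r'-\sum_jt_j-\frac{\|\alpha\|^2}{\pi}\ge-\frac{\|\alpha\|^2}{\pi}.
$$
It is also injective. Indeed, if $\pa s=0$, then \eqref{eq.stokes} gives
$\|\db s\|^2+B(s)=0$, so $s$ is constant and vanishes on the boundary. Hence the
range has codimension at most $\|\alpha\|^2/\pi$.

Any subspace of $H^1_0(L)$ of larger dimension thus contains some $f\ne0$ with
$\alpha f+\pa s=0$ for an $s\in\mathcal E$. For this pair $B(f)=0$ and
$B(f+s)=B(s)\ge0$. So $Q(f)\ge0$ by Proposition~\ref{prop.identity}.
\end{proof}

\section{Flags of infinite rank\label{Sec.infinite}}

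From now on $\DD$ is the closed unit disk. On $\DD$ the rank does not appear in
the two estimates just proved, which allows us to let it tend to infinity.

\begin{definition}\label{def.appr}
A flag on $\DD$ is {\em approximable} if there are orthogonal projections $R_m$
of $\HH$, independent of $z$, such that each $P_U(z)-R_m$ is compact and
$P_W^\perp R_m\to0$ in $C^1(\DD)$, with respect to the operator norm.
\end{definition}

\begin{lemma}\label{lemma.appr}
Let $W\subset U$ be approximable. For large $m$, the spaces $W_m=W\cap\ker R_m$
and $U_m=U\cap\ker R_m$ form a flag of finite rank. Moreover, $P_{L_m}\to P_L$ in
$C^1$, where $L_m=U_m\ominus W_m$.
\end{lemma}

\begin{proof}
Let $V$ be $W$ or $U$, and write $o(1)$ for terms tending to zero in $C^1$. Since
$P_U^\perp=P_U^\perp P_W^\perp$, in both cases $P_VR_m=R_m+o(1)$. Thus
$R_mP_VR_m$ is invertible on the range of $R_m$ for large $m$. The space
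$V\cap\ker R_m$ is the orthogonal complement of $P_VR_m\HH$ in $V$. Its
projection is therefore
$$
 P_V-P_VR_m(R_mP_VR_m)^{-1}R_mP_V=P_V-R_m+o(1).
$$
This is smooth in $z$, and subtracting the two formulas gives
$P_{L_m}=P_L+o(1)$. The projection $P_{U_m}$ lies at distance less than one from
a compact operator, so it has finite rank. Finally, $R_m$ commutes with $\pa$ and
$\db$, so the conditions of Definition~\ref{def.flag} are inherited.
\end{proof}

\begin{theorem}\label{theorem.infinite}
For an approximable flag on $\DD$,
$$
 \ind_0Q\le\frac{\|\alpha\|^2}{\pi},\qquad
 \ind Q_\sigma\ge\frac{\|\beta\|^2}{\pi}+\frac1{2\pi}\int_{\pa\DD}\tr\sigma.
$$
\end{theorem}

\begin{proof}
Let $Q^m,\alpha_m,\beta_m$ be associated with the flags of
Lemma~\ref{lemma.appr}. Then $\|\alpha_m\|\to\|\alpha\|$ and
$\|\beta_m\|\to\|\beta\|$, since $L_m$ and $L$ have the same finite rank for
large $m$. The maps $J_m=P_{L_m}(P_LP_{L_m}P_L)^{-1/2}:L\to L_m$ are unitary and
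tend to the inclusion of $L$ in $C^1$. Put $\sigma_m=J_m\sigma J_m^*$. From the
formula $Q(f)=\|df\|^2-2\|(dP_L)f\|^2$ we get
$$
 |Q^m_{\sigma_m}(J_mf)-Q_\sigma(f)|\le\epsilon_m\|f\|_{H^1}^2,\qquad
 \epsilon_m\to0.
$$
By the min-max principle, each eigenvalue of $Q^m_{\sigma_m}$ converges to the
corresponding eigenvalue of $Q_\sigma$. The same holds for the Dirichlet
eigenvalues. A negative eigenvalue of the limit is a limit of negative
eigenvalues, so the first inequality follows from Theorem~\ref{theorem.upper}.

For the second, denote its right side by $\phi$. We may assume that $\phi>0$, and
we let $k=\lceil\phi\rceil$. If $\epsilon>0$ is small, the corresponding quantity
for $\sigma-\epsilon$ still exceeds $k-1$. By Theorem~\ref{theorem.lower}, the
form $Q^m_{\sigma_m-\epsilon}$ has at least $k$ negative eigenvalues for large
$m$. Hence the first $k$ eigenvalues of $Q_{\sigma-\epsilon}$ are nonpositive. On
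the span of the corresponding eigensections,
$$
 Q_\sigma(f)=Q_{\sigma-\epsilon}(f)-\epsilon\int_{\pa\DD}|f|^2\le0.
$$
Equality forces $f$ to lie in the kernel of $Q_{\sigma-\epsilon}$ and to vanish on
the boundary. Such an $f$ has zero Cauchy data and solves a system with principal
part $\Delta$, so $f=0$ by unique continuation \cite{Aronszajn}. Therefore
$\ind Q_\sigma\ge k$.
\end{proof}

\section{The flags of a minimal surface\label{Sec.parameter}}

We return to a minimal immersion $u:\Sigma\to N$ and give $\Sigma$ the induced
conformal structure. Our aim is to find a flag whose form $Q$ is the Hermitian
extension of \eqref{eq.I}. Passing to this extension does not change the index.

\subsection{The tangent and normal bundles}
Let $D$ be the Levi-Civita connection on $u^*TN\otimes\CC$, and let
$(\cdot,\cdot)$ be the complex bilinear extension of the metric. As $u$ is
conformal and harmonic,
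\begin{equation}\label{eq.harm}
 (u_z,u_z)=0,\qquad D_{\bar z}u_z=D_zu_{\bar z}=0.
\end{equation}
Define
$$
 W^0=\CC u_{\bar z},\qquad U^0=W^0\oplus\nu_\CC=\{v:\ip v{u_z}=0\}.
$$

\begin{lemma}\label{lemma.zero}
The operator $D_z$ preserves $\Gamma(W^0)$ and $\Gamma(U^0)$, and $D_{\bar z}$ maps
$\Gamma(W^0)$ into $\Gamma(U^0)$.
\end{lemma}

\begin{proof}
The claim for $W^0$ is $D_zu_{\bar z}=0$. For $v\in\Gamma(U^0)$ we have
$\ip{D_zv}{u_z}=-\ip v{D_{\bar z}u_z}=0$. Lastly,
$\ip{D_{\bar z}u_{\bar z}}{u_z}=\frac12\db(u_{\bar z},u_{\bar z})=0$.
\end{proof}

\begin{proposition}\label{prop.euclid}
If $N=\RR^n$, then $W^0\subset U^0\subset\Sigma\times\CC^n$ is a flag of rank $n-1$
with $L=\nu_\CC$ and $Q=I$. Moreover,
$\|\alpha\|^2=\|\beta\|^2=-\frac12\int_\Sigma K$.
\end{proposition}

\begin{proof}
Here $D=d$, so Lemma~\ref{lemma.zero} gives the flag conditions. The tangential
part of $df$ has squared norm $\sum_{i,j}|\ip{A(e_i,e_j)}f|^2$. Hence $Q=I$ and
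$2\|\alpha\|^2+2\|\beta\|^2=\int|A|^2=-2\int K$. Complex conjugation preserves $L$
and interchanges $\alpha$ and $\beta$, so their norms agree.
\end{proof}

\subsection{Connections depending on a parameter}
Now let $\Sigma=\DD$ and let $N$ be as in Theorem~\ref{theorem.main}. Lifting $u$,
we may assume that $N$ is simply connected. Then $N$ is the product of a
Euclidean space and a symmetric space of compact type.

We recall the following standard facts \cite{Helgason}. One has $N=G/G_0$, where
the Lie algebra $\mfk g=\mfk p\oplus\mfk k$ of $G$ carries an invariant inner
product inducing the metric. The two summands are orthogonal,
$[\mfk p,\mfk p]\subset\mfk k$, and $[\mfk p,\mfk k]\subset\mfk p$. For the
Euclidean factor we use the group of translations. The bundle
$G\times_{G_0}\mfk g$ has a canonical connection $D$ that preserves the
splitting, the metric, and the bracket. On $G\times_{G_0}\mfk p=TN$ it is the
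Levi-Civita connection, and its curvature is $R(X,Y)=-\ad[X,Y]$. In particular,
\begin{equation}\label{eq.curv}
 \ip{R(f,X)X}{f}=|[X,f]|^2.
\end{equation}

Pull this bundle back by $u$ and complexify it. We keep the notation
$\mfk p,\mfk k$ for the two summands, and trivialize both unitarily. For
$|\zeta|=1$, consider the connection $d+\omega_\zeta$ with components
\begin{equation}\label{eq.loop}
 D_z+\zeta\ad u_z,\qquad D_{\bar z}+\zeta^{-1}\ad u_{\bar z}.
\end{equation}
It is unitary, since $(\ad u_z)^*=-\ad u_{\bar z}$. The commutator of the two
components is
$$
 R(u_z,u_{\bar z})+\ad[u_z,u_{\bar z}]+\zeta^{-1}\ad(D_zu_{\bar z})
 -\zeta\ad(D_{\bar z}u_z),
$$
which vanishes by \eqref{eq.harm}. So the connection is flat. Since $\DD$ is
simply connected, there is a unitary matrix $F(z,\zeta)$, smooth on
$\DD\times S^1$, with $dF=F\omega_\zeta$ and $F(0,\zeta)=1$.

Let $\tau$ be $1$ on $\mfk p$ and $-1$ on $\mfk k$. Let $\HH$ be the Hilbert space of
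Fourier series
$$
 v=\sum_{j\in\mathbb Z}\zeta^jv_j,\qquad |v|^2=\sum_j|v_j|^2<\infty,
$$
with $v_j\in\mfk p$ for even $j$ and $v_j\in\mfk k$ for odd $j$. Equivalently,
$v(-\zeta)=\tau v(\zeta)$. From $\tau\omega_\zeta\tau=\omega_{-\zeta}$ we get
$\tau F(z,\zeta)\tau=F(z,-\zeta)$. Thus multiplication by $F(z,\cdot)$ is a unitary
operator on $\HH$, smooth in $z$. For $v:\DD\to\HH$,
\begin{equation}\label{eq.modes}
\begin{aligned}
 \pa(Fv)&=F\sum_j\zeta^j\bigl(D_zv_j+[u_z,v_{j-1}]\bigr),\\
 \db(Fv)&=F\sum_j\zeta^j\bigl(D_{\bar z}v_j+[u_{\bar z},v_{j+1}]\bigr).
\end{aligned}
\end{equation}
Denote by $\HH_{>m}$ the subspace where $v_j=0$ for $j\le m$. Regarding $W^0$ and
$U^0$ as subspaces of the mode $j=0$, we set
$$
 W=F(W^0\oplus\HH_{>0}),\qquad U=F(U^0\oplus\HH_{>0}).
$$

\begin{proposition}\label{prop.sym}
The pair $W\subset U$ is an approximable flag with $L=F\nu_\CC$. It satisfies
$Q(Ff)=I(f)$ and
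$$
 \|\alpha\|^2=\|\beta\|^2=\frac14\int_\Sigma(\rho-2K).
$$
\end{proposition}

\begin{proof}
The first line of \eqref{eq.modes} and Lemma~\ref{lemma.zero} show that $\pa$
preserves $\Gamma(W)$ and $\Gamma(U)$. Let $Fv\in\Gamma(W)$, and consider the second
line. The modes $j\le-2$ vanish. The mode $j=-1$ is $[u_{\bar z},v_0]$, which
vanishes because $v_0$ is a multiple of $u_{\bar z}$. The mode $j=0$ is
$D_{\bar z}v_0+[u_{\bar z},v_1]$. Its first term lies in $U^0$ by
Lemma~\ref{lemma.zero}. So does the second, since
$$
 \ip{[u_{\bar z},v_1]}{u_z}=([u_{\bar z},v_1],u_{\bar z})
 =-(v_1,[u_{\bar z},u_{\bar z}])=0.
$$
Hence $W\subset U$ is a flag.

Let $R_m$, $m\ge0$, be the projection onto $\HH_{>m}$. The operator $F^{-1}P_UF$
differs from $R_m$ by an operator of finite rank. Also, $[F,R_m]$ is compact,
because $F$ is smooth in $\zeta$. So $P_U-R_m$ is compact. Next, write
$F^{-1}=\sum_j\zeta^jc_j(z)$, where the norms $\|c_j\|_{C^1(\DD)}$ decrease
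rapidly. We have $P_W^\perp=FEF^{-1}$, where $E(z)$ is a smooth family of
projections that vanish on $\HH_{>0}$. Therefore
$$
 P_W^\perp R_m=FE\sum_{j<-m}\zeta^jc_j\,R_m\longrightarrow0\quad\text{in }C^1,
$$
and the flag is approximable.

Finally, let $f\in\Gamma(\nu_\CC)$. By \eqref{eq.modes},
$P_Ld(Ff)=F\nabla^\perp f$ and
\begin{align*}
 \alpha(Ff)&=F\bigl((D_zf)^\top+\zeta[u_z,f]\bigr),\\
 \beta(Ff)&=F\bigl((D_{\bar z}f)^\top+\zeta^{-1}[u_{\bar z},f]\bigr).
\end{align*}
Consequently,
$$
 2|\alpha(Ff)|^2+2|\beta(Ff)|^2
 =|(D_xf)^\top|^2+|(D_yf)^\top|^2+|[u_x,f]|^2+|[u_y,f]|^2.
$$
Together with \eqref{eq.curv}, this gives $Q(Ff)=I(f)$. Summing over a real
orthonormal frame of $\nu$, we find that $\|\alpha\|=\|\beta\|$ and
$$
 4\|\alpha\|^2=\int_\Sigma\bigl(|A|^2+\rho-2K_N\bigr),
$$
where $K_N$ is the ambient curvature of the tangent plane. The Gauss equation
$2K=2K_N-|A|^2$ completes the proof.
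\end{proof}

\section{The Morse index\label{Sec.index}}

We can now prove the results stated in the Introduction. Suppose that $\Sigma$
has free boundary on $S$, and let $T$ be a unit tangent to $\pa\Sigma$. Along
$\pa\Sigma$ we have $TS=\RR T\oplus\nu$ and $k_g=h(T,T)$. So, if $\sigma$ is the
restriction of $h$ to $\nu$, then $\tr\sigma=H-k_g$. The Gauss--Bonnet theorem
gives
\begin{equation}\label{eq.GB}
 -\int_\Sigma K+\int_{\pa\Sigma}\tr\sigma=\int_{\pa\Sigma}H-2\pi(2-2g-q).
\end{equation}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{theorem.euclid}]
Apply Theorem~\ref{theorem.lower} to the flag of Proposition~\ref{prop.euclid},
for which $\ind Q_\sigma=\ind\Sigma$. Using \eqref{eq.GB}, we obtain
\begin{align*}
 \ind\Sigma&\ge\frac1{2\pi}\Bigl(-\int_\Sigma K+\int_{\pa\Sigma}\tr\sigma\Bigr)
 -(n-1)(g+q-1)\\
 &=\frac1{2\pi}\int_{\pa\Sigma}H-(2-2g-q)-(n-1)(g+q-1).
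\end{align*}
It remains to note that $2-2g-q=q-2(g+q-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.main}]
Apply Theorem~\ref{theorem.infinite} to the flag of Proposition~\ref{prop.sym},
transporting $\sigma$ to $L$ by $F$. In the free boundary case this gives
$$
 \ind\Sigma\ge\frac1{4\pi}\int_\Sigma(\rho-2K)
 +\frac1{2\pi}\int_{\pa\Sigma}\tr\sigma,
$$
and (i) follows from \eqref{eq.GB} with $g=0$ and $q=1$. For any boundary curve
it gives
$$
 \ind_0\Sigma\le\frac1{4\pi}\int_\Sigma(\rho-2K).
$$
Since $\int_\Sigma K=2\pi-\int_{\pa\Sigma}k_g$, this is (ii).
\end{proof}

\subsection{Sharpness and consequences}

\begin{example}
An equatorial disk in the unit ball of $\RR^n$ has index $n-2$, and
$\int_{\pa\Sigma}H=2\pi(n-1)$. A totally geodesic half sphere with free boundary
in a hemisphere of $S^n$ also has index $n-2$, with $H=0$ and
$\int_\Sigma\rho=4\pi(n-1)$. Equality holds in Theorem~\ref{theorem.main}(i) in
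both cases.

A totally geodesic cap in $S^n$ of radius $t$ slightly larger than $\pi/2$ has
$\ind_0\Sigma=n-2$. The right side of (ii) equals $(n-1)(1-\cos t)+\cos t$, which
tends to $n-1$ as $t\downarrow\pi/2$.
\end{example}

\begin{example}
Use cylindrical coordinates $(r,\theta,x_3)$ in $\RR^3$. For any smooth function
$\sigma(\theta)$, the flat unit disk has free boundary on the surface
$r=1-\sigma(\theta)x_3^2/2$, and $H=1+\sigma$ along its boundary. In this case
Theorem~\ref{theorem.main}(i) says that the form
$\int_\DD|\nabla f|^2-\int_{\pa\DD}\sigma f^2$ has index at least
$\frac1{2\pi}\int\sigma$. For positive $\sigma$ this is the inequality of Hersch,
Payne, and Schiffer, which is sharp for every eigenvalue by \cite{GP}. So the
bound $\int_{\pa\Sigma}H\le2\pi(k+1)$ for disks of index at most $k$ cannot be
improved for any $k\ge1$.
\end{example}

If $N$ is Einstein, then $\rho$ is constant. Since $k_g$ is at most the length of
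the curvature vector of the boundary curve, Theorem~\ref{theorem.main} has the
following consequence. It applies to spheres, projective spaces, Grassmannians,
and compact simple Lie groups.

\begin{corollary}
Let $N$ be as in Theorem~\ref{theorem.main}, with $\Ric$ equal to $\kappa$ times
the metric. A free boundary minimal disk in $N$ satisfies
$$
 \kappa|\Sigma|+\int_{\pa\Sigma}H\le2\pi(\ind\Sigma+1).
$$
A minimal disk in $N$ whose boundary curve has total curvature $\mathcal T$
satisfies
$$
 2\pi(\ind_0\Sigma+1)\le\kappa|\Sigma|+\mathcal T.
$$
\end{corollary}

We end with the case of $\RR^3$, where the genus drops out of
Theorem~\ref{theorem.euclid}.

\begin{corollary}
A free boundary minimal surface in the unit ball of $\RR^3$ has area at most
$\frac\pi2(\ind\Sigma+q)$. A properly embedded free boundary minimal surface in a
strictly mean convex domain of $\RR^3$ satisfies
$$
 \int_{\pa\Sigma}H\le2\pi(4\ind\Sigma+1-2g).
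$$
\end{corollary}

\begin{proof}
Theorem~\ref{theorem.euclid} gives $\int_{\pa\Sigma}H\le2\pi(\ind\Sigma+q)$. In the
ball, $H=2$ and $|\pa\Sigma|=2|\Sigma|$, which proves the first claim. Under the
hypotheses of the second, $2g+q-1\le3\ind\Sigma$ by a theorem of Ambrozio,
Carlotto, and Sharp \cite{ACS}.
\end{proof}

\end{document}
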